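\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Group measure space decompositions and compact actions]{A short proof of the uniqueness of the group measure space decomposition for compact actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A. Ioana states that the II$_1$ factor of a free, ergodic, compact action of a group with positive first $\ell^2$-Betti number has only one group measure space Cartan subalgebra, up to unitary conjugacy. We give a short, self-contained proof. It uses neither weak compactness, nor relative amenability, nor the $\ell^2$-Betti numbers of equivalence relations.
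\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\curvearrowright (X,\mu)$ be a free, ergodic, probability measure preserving (p.m.p.) action of a countable group. Murray and von Neumann \cite{MvN36} attached to it the II$_1$ factor $M=L^\infty(X)\rtimes\Gamma$. Inside $M$, the algebra $A=L^\infty(X)$ is a {\it Cartan subalgebra}: it is maximal abelian, and the group $\mathcal N_M(A)$ of unitaries normalizing it generates $M$. Those obtained in this way are called {\it group measure space Cartan subalgebras}. The inclusion $A\subset M$ carries the same information as the orbit equivalence relation of the action \cite{Si55}, \cite{FM77}. Thus, when $M$ has just one such subalgebra up to unitary conjugacy, the factor alone determines the relation.

The first uniqueness theorems of this kind came from S. Popa's deformation/rigidity theory. N. Ozawa and S. Popa \cite{OP07} treated compact actions of free groups. For groups with $\beta_1^{(2)}(\Gamma)>0$, uniqueness of the group measure space Cartan subalgebra was then obtained under various rigidity assumptions on the group or the action \cite{Pe09}, \cite{PV09}, \cite{CP10}, \cite{Va10}, \cite{Io11a}. S. Popa and S. Vaes \cite{PV11} proved uniqueness among all Cartan subalgebras, for all actions, when such a group is weakly amenable. This paper concerns the following result of A. Ioana, which assumes neither rigidity nor weak amenability.

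\begin{theorem}[\cite{Io11b}]\label{main}
Suppose that $\Gamma$ is a countable group with $\beta_1^{(2)}(\Gamma)>0$ and that the p.m.p. action $\Gamma\curvearrowright(X,\mu)$ is free, ergodic and compact. Put $M=L^\infty(X)\rtimes\Gamma$.

Whenever $M=L^\infty(Y)\rtimes\Lambda$ for a free, ergodic, p.m.p. action $\Lambda\curvearrowright(Y,\nu)$, the subalgebras $L^\infty(X)$ and $L^\infty(Y)$ are conjugate by a unitary of $M$.
\end{theorem}

Here {\it compact} means that $L^2(X)$ is an orthogonal sum of finite dimensional $\Gamma$-invariant subspaces. All we use about $\Gamma$ is that it is non-amenable and admits an unbounded cocycle into $\ell^2\Gamma$. Together, these two properties characterize $\beta_1^{(2)}(\Gamma)>0$ \cite{PT07}.

To our knowledge, the only earlier proof of Theorem \ref{main} in this generality is the one in \cite{Io11b}. (The results on proper proximality in \cite{BIP18}, \cite{Di22} would require $L^\infty(Y)$ to be weakly compact in $M$, which is not known in advance.) That proof takes several substantial theorems as input: the weak compactness dichotomy \cite[Theorem 4.9]{OP07}, two theorems of J. Peterson and of I. Chifan and J. Peterson on normalizers \cite{Pe06}, \cite{CP10}, and the two main technical results of \cite{Io11a}. The last of these rests in turn on D. Gaboriau's work \cite{Ga99}, \cite{Ga01}.

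We assume none of these results. Apart from the above characterization and standard facts on Gaussian actions and weak containment, we quote only S. Popa's intertwining theorem and the Connes--Feldman--Weiss theorem. Three arguments account for the saving. To describe them, write $M=A\rtimes\Gamma=B\rtimes\Lambda$ and suppose that $A$ and $B$ are not conjugate.

\begin{itemize}
\item Compactness is used directly. It provides exactly invariant vectors, so the spectral gap inequality for $\Gamma$ yields a large subset of $\Lambda$ on which the Gaussian deformation converges uniformly (Section \ref{proof}). This replaces weak compactness, relative amenability and all intertwining in $M\overline\otimes M$.

\item A single inequality, proved by one orthogonal projection, does the work of both normalizer theorems (Lemma \ref{key}). It leads to the fact that any subset as above lies in finitely many cosets of amenable subgroups of $\Lambda$.

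\item It remains to exclude that a corner of $A$ embeds into an amenable algebra containing $B$. In that case, we show that a corner of $B$ embeds into the algebra generated by $A$ and one transformation of a set of small measure. Multiplying the cocycle by a projection of trace close to $1$ makes the deformation trivial on this algebra, and the same inequality gives a contradiction (Lemma \ref{amen}). This replaces the intertwining theory for subequivalence relations in \cite{Io11a} and the appeal to \cite{Ga99}, \cite{Ga01}.
\end{itemize}

Much of the strategy is inherited. Transferring information to $\Lambda$ by a comultiplication is due to S. Popa and S. Vaes \cite{PV09}, and the spectral gap principle to S. Popa \cite{Po06}. The reduction to amenable subgroups through ultrapowers and centralizers is A. Ioana's; we use a short, sequential version of the proof of \cite[Theorem 3.1]{Io11a}, which already incorporates a simplification by S. Vaes. The statement of Lemma \ref{amen} is \cite[Theorem 4.2]{Io11a}. Lemma \ref{key} and its applications condense the mixing arguments of \cite{Pe06}, \cite{CP10}, as presented in \cite{Va10}. Finally, cutting a cocycle by a large projection is modelled on the rank arguments of J. Peterson and A. Thom \cite{PT07}.

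\section{Preliminaries}

Probability spaces are standard and, ultrapowers aside, von Neumann algebras have separable predual. For an inclusion $Q\subset (M,\tau)$ of tracial von Neumann algebras, $E_Q$ is the conditional expectation and $\langle M,e_Q\rangle=(JQJ)'\subset\mathbb B(L^2(M))$ is the basic construction. Its trace satisfies $\mathrm{Tr}(xe_Qy)=\tau(xy)$, and $Me_QM$ spans a dense subspace of $L^2\langle M,e_Q\rangle$. A vector $\xi$ in an $M$-bimodule is {\it $Q$-central} if $x\xi=\xi x$ for all $x\in Q$.

\subsection{Intertwining-by-bimodules}
The following combines \cite[Theorem 2.1 and Corollary 2.3]{Po03} with \cite[Theorem A.1]{Po01}.

\begin{theorem}\label{inter}
Let $P,Q\subset(M,\tau)$ be von Neumann subalgebras and let $\mathcal G\subset\mathcal U(P)$ be a group generating $P$. The following conditions, denoted by $P\prec Q$, are equivalent.
\begin{enumerate}
\item For some projections $p\in P$, $q\in Q$, some $*$-homomorphism $\phi:pPp\to qQq$ and some non-zero partial isometry $v\in qMp$, we have $vx=\phi(x)v$ on $pPp$.
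\item No sequence $w_n\in\mathcal G$ satisfies $\|E_Q(xw_ny)\|_2\to0$ for all $x,y\in M$.
\item $P'\cap\langle M,e_Q\rangle$ contains a non-zero projection of finite trace. Equivalently, $L^2\langle M,e_Q\rangle$ contains a non-zero $P$-central vector.
\end{enumerate}
Two Cartan subalgebras $P,Q$ of a II$_1$ factor with $P\prec Q$ are unitarily conjugate.
\end{theorem}

\begin{lemma}\label{central}
Let $\xi$ be a vector in an $M$-bimodule such that $|\langle x\xi y,\xi\rangle|\leqslant C\|E_Q(x)\|_2\|y\|_2$ for some constant $C$ and all $x,y\in M$. If some $P$-central vector is not orthogonal to $M\xi M$, then $P\prec Q$.
\end{lemma}

{\it Proof.} Otherwise there are $w_n\in\mathcal U(P)$ with $\|E_Q(xw_ny)\|_2\to0$ for all $x,y\in M$. Then $\langle w_n(x\xi y)w_n^*,x'\xi y'\rangle\to0$ for all $x,y,x',y'\in M$. Hence the closed span of $M\xi M$ has no non-zero $P$-central vector. But the orthogonal projection onto this span maps $P$-central vectors to $P$-central vectors.\hfill$\blacksquare$

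\subsection{Amenability and spectral gap}
We use the Connes--Feldman--Weiss theorem in the following form.

\begin{theorem}[\cite{CFW81}]\label{cfw}
Let $L^\infty(Z)$ be a maximal abelian subalgebra of an amenable tracial von Neumann algebra $P$. Suppose that countably many partial transformations of $Z$ are implemented by partial isometries of $P$. Then the equivalence relation they generate is, up to null sets, the orbit relation of a single invertible transformation of $Z$.
\end{theorem}

This is the usual statement: $L^\infty(Z)$ is a Cartan subalgebra of the amenable algebra that it generates with the partial isometries, and the relation above is the one associated with this inclusion in \cite{FM77}.

A unitary representation $\pi$ of a countable group $G$ is {\it tempered} if it is weakly contained in the regular representation. This property is preserved by restriction to subgroups and by tensoring with any representation. If $G$ is non-amenable, Kesten's criterion gives a finite set $F\subset G$ and $\kappa>0$ such that
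\begin{equation}\label{gap}
\|\xi\|\leqslant\kappa\max_{g\in F}\|\pi(g)\xi-\xi\|\quad\text{for every tempered $\pi$ and every vector $\xi$.}
\end{equation}
An $M$-bimodule is {\it weakly coarse} if it is weakly contained in $L^2(M)\otimes L^2(M)$. The next lemma is standard.

\begin{lemma}\label{temp}
Let $M=P\rtimes G$ be a tracial crossed product, with $P$ abelian and canonical unitaries $u_g$.
\begin{enumerate}
\item The bimodule $L^2\langle M,e_P\rangle$ is weakly coarse. So is $L^2(M)\otimes K$, with the structure $(au_g)(\xi\otimes\eta)y=au_g\xi y\otimes\pi(g)\eta$, for any tempered representation $\pi$ of $G$ on $K$.
\item On a weakly coarse $M$-bimodule, the representation $\xi\mapsto u_g\xi u_g^*$ of $G$ is tempered.
\end{enumerate}
\end{lemma}

{\it Proof.} The first assertion holds because $P$ is amenable. The construction in (1) preserves weak containment and sends the regular representation to $L^2\langle M,e_P\rangle$. For (2), note that on $L^2(M)\otimes L^2(M)$ this representation is a multiple of the regular one.\hfill$\blacksquare$

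\subsection{Deformations associated with cocycles}
From now on, $\Gamma\curvearrowright(X,\mu)$ is a free, ergodic, p.m.p. action of an infinite group, $A=L^\infty(X)$ and $M=A\rtimes\Gamma$. By a {\it cocycle} we mean a map $c:\Gamma\to L^2(M)$ with $c(gh)=c(g)+u_gc(h)$. This includes the cocycles into $\ell^2\Gamma\subset L^2(M)$. The advantage of the larger target is that $g\mapsto c(g)p$ is again a cocycle for every $p\in M$.

We recall the Gaussian deformation of \cite{PS09}, \cite{Si10}; see \cite{Ho15} for cocycles depending on a point of $X$. View $\ell^2\Gamma$ as a real Hilbert space. Its Gaussian algebra $(D,\tau)$ is the abelian von Neumann algebra generated by unitaries $W(\xi)$, $\xi\in\ell^2\Gamma$, with $W(\xi+\eta)=W(\xi)W(\eta)$ and $\tau(W(\xi))=e^{-\|\xi\|^2}$. Left translation induces an action $\sigma$ of $\Gamma$ on $D$. The representation on $L^2(D)\ominus\mathbb C$ is a sum of symmetric tensor powers, so it embeds into a multiple of the regular representation. In particular, it is tempered and mixing. Put
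$$\tilde M=(D\overline\otimes A)\rtimes\Gamma,\qquad \mathcal H=L^2(\tilde M)\ominus L^2(M)\cong L^2(M)\otimes(L^2(D)\ominus\mathbb C).$$
By Lemma \ref{temp}(1), the $M$-bimodule $\mathcal H$ is weakly coarse.

Regard $\xi=\sum_h\xi_hu_h\in L^2(M)$ as the function $x\mapsto\xi(x)=(\xi_h(x))_h$ from $X$ to $\ell^2\Gamma$. Define $W(\xi)\in D\overline\otimes A$ as the function $x\mapsto W(\xi(x))$. Then $u_gW(\xi)u_g^*=W(u_g\xi)$. So a cocycle $c$ gives trace preserving automorphisms $\alpha_t$ of $\tilde M$, for $t>0$, by
$$\alpha_t|_{D\overline\otimes A}=\mathrm{id},\qquad\alpha_t(u_g)=W(tc(g))u_g.$$
For $y\in M$, let $\delta_t(y)=\alpha_t(y)-E_M(\alpha_t(y))\in\mathcal H$. With $\psi_g(x)=\|c(g)(x)\|^2$ and $y=\sum_gy_gu_g$, we have
$$\|\alpha_t(y)-y\|_2^2=2\sum_g\tau\big(|y_g|^2(1-e^{-t^2\psi_g})\big),\quad
\|\delta_t(y)\|_2^2=\sum_g\tau\big(|y_g|^2(1-e^{-2t^2\psi_g})\big).$$
Hence $\|\alpha_t(y)-y\|_2$ decreases to $0$ as $t\downarrow0$, and
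\begin{equation}\label{trans}
\|\alpha_t(y)-y\|_2\leqslant\sqrt2\,\|\delta_t(y)\|_2,\qquad\|\alpha_t(u_g)-u_g\|_2\leqslant\sqrt2\,t\,\|c(g)\|_2.
\end{equation}
Since $\alpha_t$ is multiplicative and $E_M$ is $M$-bimodular, we also have
\begin{equation}\label{equiv}
\|w\delta_t(y)w^*-\delta_t(wyw^*)\|_2\leqslant2\|\alpha_t(w)-w\|_2\quad\text{for }w,y\in\mathcal U(M).
\end{equation}

\subsection{An inequality in the ultrapower}
Fix a free ultrafilter $\omega$ on $\mathbb N$ and extend $\alpha_t$ coordinatewise to $\tilde M^\omega$. Let $M_1=A^\omega\rtimes\Gamma$ be the subalgebra of $M^\omega$ generated by $A^\omega$ and $M$. An element $(x_n)\in M^\omega$ is orthogonal to $M_1$ exactly when $\lim_\omega\|E_A(x_nu_g^*)\|_2=0$ for all $g\in\Gamma$.

\begin{lemma}\label{key}
Suppose that $xu=u'x'$, where $x,x'\in M^\omega$, $u\in\mathcal U(M)$ and $u'\in\mathcal U(M_1)$. Put $z=x-E_{M_1}(x)$ and $h=E_M(z^*z)^{1/2}$. Then
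$$\|h\delta_t(u)\|_2\leqslant\|\alpha_t(x)-x\|_2+\|\alpha_t(x')-x'\|_2.$$
\end{lemma}

{\it Proof.} Let $\mathcal L\subset L^2(\tilde M^\omega)$ be the closed span of $DM^\omega$. It is invariant under left multiplication by $D$, $A^\omega$ and the $u_g$, hence by $\tilde M$, $M_1$ and $\alpha_t(M_1)$.

Write $z=(z_n)$ and take $d,d'\in D$ with $\tau(d)=0$. Then
$$\|E_M(d'z_nd)\|_2^2=\sum_g|\tau(d'\sigma_g(d))|^2\,\|E_A(z_nu_g^*)\|_2^2.$$
This tends to $0$ along $\omega$, because $\sigma$ is mixing and $z\perp M_1$. Thus $zdM\perp\mathcal L$, and therefore $z\mathcal H\perp\mathcal L$. In the decomposition
$$x\alpha_t(u)=xE_M(\alpha_t(u))+E_{M_1}(x)\delta_t(u)+z\delta_t(u),$$
the first two terms lie in $\mathcal L$. So the distance from $x\alpha_t(u)$ to $\mathcal L$ is $\|z\delta_t(u)\|_2=\|h\delta_t(u)\|_2$. It remains to note that $\alpha_t(u')x'\in\mathcal L$ and that $x\alpha_t(u)-\alpha_t(u')x'$ equals $(x-\alpha_t(x))\alpha_t(u)+\alpha_t(u')(\alpha_t(x')-x')$.\hfill$\blacksquare$

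\section{Non-conjugate group measure space Cartan subalgebras}\label{conj}

In this section $\beta_1^{(2)}(\Gamma)>0$, but the action need not be compact. We fix an unbounded cocycle $c_0:\Gamma\to\ell^2\Gamma$, as well as $F\subset\Gamma$ and $\kappa$ satisfying \eqref{gap}.

\begin{theorem}\label{cosets}
Let $M=B\rtimes\Lambda$ be a group measure space decomposition, with canonical unitaries $v_s$, and let $\alpha_t$ be the deformation of $c_0$. Call a set $\Omega\subset\Lambda$ \emph{tight} if $\sup_{s\in\Omega}\|\alpha_t(v_s)-v_s\|_2\to0$ as $t\to0$.

If $A$ and $B$ are not unitarily conjugate, then
\begin{enumerate}
\item $A\nprec B\rtimes\Sigma$ for every amenable subgroup $\Sigma<\Lambda$, and
\item every tight set is covered by finitely many right cosets of amenable subgroups of $\Lambda$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas on arbitrary Cartan subalgebras. Call a cocycle $c$ {\it large} if
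$$\sup_{g\in\Gamma}\|c(g)\|_2>2\kappa\max_{g\in F}\|c(g)\|_2.$$
The cocycle $c_0$ is large. Moreover, $\|c_0(g)p\|_2\leqslant\|c_0(g)\|_2$ for any projection $p\in M$, and for fixed $g$ the difference tends to $0$ with $\tau(1-p)$. So we may fix $\varepsilon>0$ such that $c_0(\cdot)p$ is large whenever $\tau(1-p)<\varepsilon$.

\begin{lemma}\label{nonrigid}
Let $B\subset M$ be a Cartan subalgebra with $B\nprec A$, and consider the deformation of a large cocycle $c$. If $h\in M$ satisfies $\sup_{b\in\mathcal U(B)}\|h\delta_t(b)\|_2\to0$ as $t\to0$, then $h=0$.
\end{lemma}

{\it Proof.} The elements $h$ with this property form a $\|\cdot\|_2$-closed left ideal of $M$. By \eqref{equiv}, it is stable under right multiplication by $\mathcal N_M(B)$, so it is two-sided. Suppose that it is non-zero. Since $M$ is a II$_1$ factor, it contains $1$. By \eqref{trans}, $\alpha_t\to\mathrm{id}$ uniformly on $\mathcal U(B)$.

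As $B\nprec A$, there is a unitary $x\in B^\omega$ orthogonal to $M_1$. For $w\in\mathcal N_M(B)$, Lemma \ref{key} applied to $xw=w(w^*xw)$ gives
$$\|\delta_t(w)\|_2\leqslant2\sup_{b\in\mathcal U(B)}\|\alpha_t(b)-b\|_2.$$
Hence $\alpha_t\to\mathrm{id}$ uniformly on $\mathcal N_M(B)$. Let $y_t$ be the element of least $2$-norm in the closed convex hull of $\{w\alpha_t(w)^*:w\in\mathcal N_M(B)\}$. Then $\|y_t\|\leqslant1$ and $\|y_t-1\|_2\to0$. By uniqueness, $wy_t=y_t\alpha_t(w)$ for all $w\in\mathcal N_M(B)$, and thus for all $w\in M$.

We deduce that $c$ is not large. Write $y_t=z_t+\xi_t$ with $z_t\in M$ and $\xi_t\in\mathcal H$, and let $L=\max_{g\in F}\|c(g)\|_2$. Since $u_gy_t-y_tu_g=y_t(\alpha_t(u_g)-u_g)$, Lemma \ref{temp}(2), \eqref{gap} and \eqref{trans} give $\|\xi_t\|_2\leqslant\sqrt2\,\kappa Lt$. Now let $g\in\Gamma$ be arbitrary. Projecting $u_gy_t=y_t\alpha_t(u_g)$ onto $\mathcal H$ gives $\|z_t\delta_t(u_g)\|_2\leqslant2\|\xi_t\|_2$, so that
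$$\tau\big(z_t^*z_t(1-e^{-2t^2\psi_g})\big)=\|z_t\delta_t(u_g)\|_2^2\leqslant8\kappa^2L^2t^2.$$
Divide by $t^2$ and let $t\to0$. The contractions $z_t$ tend to $1$ in $2$-norm, and $t^{-2}(1-e^{-2t^2\psi_g})\to2\psi_g$ in $L^1(X)$. We obtain $\|c(g)\|_2\leqslant2\kappa L$ for all $g\in\Gamma$, a contradiction.\hfill$\blacksquare$

\begin{lemma}\label{amen}
Let $B\subset M$ be a Cartan subalgebra with $B\nprec A$. Then $A\nprec N$ for every amenable von Neumann algebra $N$ with $B\subset N\subset M$.
\end{lemma}

{\it Proof.} Suppose that $A\prec N$, and put $\mathcal C=A'\cap\langle M,e_N\rangle$.

{\bf Step 1.} {\it There are a set $Z\subset X$ with $\mu(Z)<\varepsilon$ and a non-zero projection $f\in\mathcal C$ of finite trace such that $f\mathcal Cf=Af\cong L^\infty(Z)$.}

By Theorem \ref{inter}, $\mathcal C$ has non-zero projections $f$ of finite trace. For each of them, write $\mathrm{Tr}(fx)=\tau(d_fx)$ for $x\in M$. The density $d_f$ commutes with the maximal abelian algebra $A$, so $d_f\in L^1(A)_+$. Denoting by $\hat x$ the image of $x\in M$ in $L^2(M)$, we have the Pimsner--Popa type inequality (compare \cite{PP86})
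$$\|f\hat x\|^2=\mathrm{Tr}(x^*fxe_N)\leqslant\mathrm{Tr}(x^*fx)=\tau(d_fxx^*)\leqslant\|d_f\|_\infty\|x\|_2^2.$$
Thus $k=\inf_{f\neq0}\|d_f\|_\infty\geqslant1$. Since $d_{fq}=d_fq$ for projections $q\in A$, the number $k$ is finite and every $d_f$ is at least $k$ on its support.

Choose $f\neq0$ with $\|d_f\|_\infty<2k$. After cutting $f$ by a projection of the diffuse algebra $A$, we may assume that the support $Z$ of $d_f$ has measure less than $\varepsilon$. If $f'\leqslant f$ is a projection in $\mathcal C$, then $d_{f'}+d_{f-f'}<2k$, so these two functions have disjoint supports. Hence $f'=fq$, where $q$ is the support projection of $d_{f'}$. This proves Step 1.

{\bf Step 2.} {\it There is a partition $Z=\bigsqcup_{g\in\Gamma}Z_g$ such that $B\prec Q$, where $Q$ is the von Neumann algebra generated by $A$ and the elements $1_{Z_g}u_g$.}

The tracial algebra $f\langle M,e_N\rangle f$ is amenable because $N$ is, and $Af$ is maximal abelian in it by Step 1. We have $(fu_gf)a=(u_gau_g^*)(fu_gf)$ for $a\in A$. Consequently, the left support of $fu_gf$ is $1_{X_g}f$ for some $X_g\subset Z\cap gZ$, and its polar part implements $g:g^{-1}X_g\to X_g$. By Theorem \ref{cfw}, these partial transformations generate the orbit relation of one transformation $T$ of $Z$. Put $Z_g=\{x\in Z:T^{-1}x=g^{-1}x\}$. On $g^{-1}X_g$, the map $g$ is piecewise a power of $T$. Therefore $1_{X_g}u_g\in Q$ for all $g$.

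For $y\in M$, consider the functional $x\mapsto\langle xfy,f\rangle=\mathrm{Tr}(fxfy)$ on $M$. By the Cauchy--Schwarz inequality, its modulus is at most $2k\|x\|_2\|y\|_2$. It vanishes on each $A(1-1_{X_g})u_g$, hence on the orthogonal complement of $Q$. So $|\langle xfy,f\rangle|\leqslant2k\|E_Q(x)\|_2\|y\|_2$. The vector $e_N$ is $B$-central. It is not orthogonal to $MfM$, since $Me_NM$ has dense span. Lemma \ref{central} gives $B\prec Q$.

{\bf Step 3.} {\it The deformation of some large cocycle is the identity on $Q$.}

The right support $r_g\in M$ of $1_{Z_g}c_0(g)\in L^2(M)$ is equivalent to its left support, so $\tau(r_g)\leqslant\mu(Z_g)$. Thus $p=1-\bigvee_gr_g$ satisfies $\tau(1-p)\leqslant\mu(Z)<\varepsilon$, and $c=c_0(\cdot)p$ is large. Since $1_{Z_g}c(g)=0$, the deformation $\alpha_t$ of $c$ fixes every $1_{Z_g}u_g$. This proves Step 3.

By Step 2 and Theorem \ref{inter}(1), there is a non-zero $v\in M$ such that each $b\in\mathcal U(B)$ satisfies $vb=b'v$ for some contraction $b'\in Q$. For the deformation of Step 3, we get $\alpha_t(v)\alpha_t(b)=b'\alpha_t(v)$. Therefore
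$$\|v\delta_t(b)\|_2\leqslant\|v\alpha_t(b)-b'v\|_2\leqslant2\|\alpha_t(v)-v\|_2\quad\text{for all }b\in\mathcal U(B).$$
This contradicts Lemma \ref{nonrigid}.\hfill$\blacksquare$

\medskip
{\it Proof of Theorem \ref{cosets}.} By Theorem \ref{inter}, we have $B\nprec A$. So (1) follows from Lemma \ref{amen}. We turn to (2).

{\bf Claim 1.} If $(s_n)$ is a sequence in a tight set, then $v=(v_{s_n})$ belongs to $M_1$.

{\it Proof of Claim 1.} By Lemmas \ref{key} and \ref{nonrigid}, an element $x\in M^\omega$ lies in $M_1$ as soon as $\|\alpha_t(x)-x\|_2\to0$ and $x\,\mathcal U(B)\subset\mathcal U(M_1)x$. This applies first to $x=vbv^*$ for $b\in B$, which lies in $B^\omega$ and so commutes with $B$. Thus $vBv^*\subset M_1$, and the criterion now applies to $x=v$.\hfill$\square$

{\bf Claim 2.} The centralizer $C(\Sigma_0)$ of any non-amenable subgroup $\Sigma_0<\Lambda$ is amenable.

{\it Proof of Claim 2.} By Lemma \ref{temp}, the conjugation representations of $\Lambda$ on $\mathcal H$ and on $L^2\langle M,e_A\rangle$ are tempered. Apply \eqref{gap}, for the group $\Sigma_0$, to the vectors $\delta_t(v_s)$ with $s\in C(\Sigma_0)$. By \eqref{equiv} and \eqref{trans}, the set $C(\Sigma_0)$ is tight. Claim 1 and Theorem \ref{inter}(2) give $L(C(\Sigma_0))\prec A$. So $C(\Sigma_0)$ fixes a non-zero vector of the tempered representation $L^2\langle M,e_A\rangle$, and is amenable.\hfill$\square$

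Suppose that a tight set $\Omega$ violates (2). There are only countably many cosets $C(\Sigma_0)r$ with $r\in\Lambda$ and $\Sigma_0$ finitely generated and non-amenable. By Claim 2, we can choose a sequence $s_n\in\Omega$ that visits each of them only finitely often. Put $v=(v_{s_n})$ and consider the subgroup
$$\Sigma=\{r\in\Lambda:\ n\mapsto s_n^{-1}rs_n\text{ is constant on a set belonging to }\omega\}.$$
If $\Sigma_0<\Sigma$ is finitely generated, then $s_ns_m^{-1}\in C(\Sigma_0)$ for all $n,m$ in a set belonging to $\omega$. By the choice of $(s_n)$, the group $\Sigma_0$ is amenable. Hence $\Sigma$ is amenable.

If $r\notin\Sigma$, then $s_n^{-1}rs_n$ leaves every finite set along $\omega$. So $\tau(v^*bv_rvy)=0$ for all $b\in B$ and $y\in M$. It follows that
$$|\langle xvy,v\rangle|\leqslant\|E_{B\rtimes\Sigma}(x)\|_2\|y\|_2\quad\text{for all }x,y\in M.$$
By Claim 1, some $vu_g^*$ is not orthogonal to $A^\omega$, whose elements are $A$-central. Lemma \ref{central} gives $A\prec B\rtimes\Sigma$, contradicting (1).\hfill$\blacksquare$

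\section{Proof of Theorem \ref{main}}\label{proof}

Keep the notation of Section \ref{conj}, with $B=L^\infty(Y)$ and $\alpha_t$ the deformation of $c_0$. We construct probability measures on $\Lambda$ that concentrate on one tight set but escape the cosets in Theorem \ref{cosets}.

Write $L^2(X)=\bigoplus_{k\geqslant1}H_k$, with each $H_k$ non-zero, finite dimensional and $\Gamma$-invariant. If $(\xi_j)$ is an orthonormal basis of $H_k$, then $\sum_j|\xi_j|^2$ is $\Gamma$-invariant, hence equal to the constant $\dim H_k$. Multiply this basis by $(2^k\dim H_k)^{-1/2}$ and take the union over $k$. We obtain a family $(a_i)_{i\in I}$ that generates $A$ and satisfies $\sum_i|a_i|^2=1$.

For $\mathbf i=(i_1,\dots,i_n)\in I^n$, put $a_{\mathbf i}=a_{i_1}\cdots a_{i_n}$. Then $\sum_{\mathbf i\in I^n}|a_{\mathbf i}|^2=1$. Moreover, there is a unitary representation $\rho_n$ of $\Gamma$ on $\ell^2(I^n)$ such that $u_ga_{\mathbf i}u_g^*$ is the finite sum $\sum_{\mathbf j}\rho_n(g)_{\mathbf j\mathbf i}\,a_{\mathbf j}$. Define probability measures on $\Lambda$ by
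$$m_n(s)=\sum_{\mathbf i\in I^n}\|E_B(a_{\mathbf i}v_s^*)\|_2^2.$$

{\bf Step 1.} {\it There is a tight set $\Omega\subset\Lambda$ with $m_n(\Omega)\geqslant2/3$ for all $n$.}

Let $\Delta:M\to M\overline\otimes M$ be the comultiplication, $\Delta(bv_s)=bv_s\otimes v_s$. Let $M$ act on both sides of $L^2(M)\otimes\mathcal H$ through $\Delta$. The unitary $bv_s\otimes\eta\mapsto bv_s\otimes\eta v_s^*$ identifies this bimodule with the one that Lemma \ref{temp}(1) associates with $M=B\rtimes\Lambda$ and the conjugation representation of $\Lambda$ on $\mathcal H$. It is therefore weakly coarse. By Lemma \ref{temp}(2), conjugation by $U_g=\Delta(u_g)$ defines a tempered representation $\pi$ of $\Gamma$ on $L^2(M)\otimes\mathcal H$.

Write $\tilde\alpha_t=\mathrm{id}\otimes\alpha_t$, $\tilde\delta_t=\mathrm{id}\otimes\delta_t$ and $x_{\mathbf i}=\Delta(a_{\mathbf i})$, and consider
$$\eta=\sum_{\mathbf i\in I^n}\tilde\delta_t(x_{\mathbf i})\otimes e_{\mathbf i}\in L^2(M)\otimes\mathcal H\otimes\ell^2(I^n).$$
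Since $\rho_n(g)$ is unitary, we also have $\eta=\sum_{\mathbf i}\tilde\delta_t(U_gx_{\mathbf i}U_g^*)\otimes\bar\rho_n(g)e_{\mathbf i}$. Therefore
\begin{align*}
\|(\pi\otimes\bar\rho_n)(g)\eta-\eta\|^2
&\leqslant\sum_{\mathbf i}\|U_g\tilde\alpha_t(x_{\mathbf i})U_g^*-\tilde\alpha_t(U_g)\tilde\alpha_t(x_{\mathbf i})\tilde\alpha_t(U_g)^*\|_2^2\\
&\leqslant4\|\tilde\alpha_t(U_g)-U_g\|_2^2,
\end{align*}
where the last inequality uses $\sum x_{\mathbf i}x_{\mathbf i}^*=\sum x_{\mathbf i}^*x_{\mathbf i}=1$. On the other hand, expanding $a_{\mathbf i}$ along $\Lambda$ gives $\|\eta\|^2=\sum_sm_n(s)\|\delta_t(v_s)\|_2^2$. As $\pi\otimes\bar\rho_n$ is tempered, \eqref{gap} and \eqref{trans} yield
\begin{equation}\label{uniform}
\sup_n\sum_{s\in\Lambda}m_n(s)\|\alpha_t(v_s)-v_s\|_2^2\leqslant8\kappa^2\max_{g\in F}\|\tilde\alpha_t(U_g)-U_g\|_2^2.
\end{equation}
The right side tends to $0$ with $t$. For $j\geqslant1$, choose $t_j>0$ for which the left side is at most $8^{-j}$, and let
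$$\Omega=\{s\in\Lambda:\ \|\alpha_{t_j}(v_s)-v_s\|_2^2\leqslant2^{-j}\text{ for all }j\geqslant1\}.$$
This set is tight by monotonicity in $t$. Markov's inequality gives $m_n(\Lambda\setminus\Omega)\leqslant\sum_j4^{-j}=1/3$.

{\bf Step 2.} {\it If $\Sigma<\Lambda$ and $A\nprec B\rtimes\Sigma$, then $\frac1l\sum_{n=1}^lm_n(\Sigma r)\to0$ as $l\to\infty$, for every $r\in\Lambda$.}

Let $N=B\rtimes\Sigma$. On $L^2\langle M,e_N\rangle$, the maps $V_1\zeta=(a_i\zeta)_i$ and $V_2\zeta=(\zeta a_i)_i$ are isometric. So $\Theta=V_1^*V_2$, which sends $\zeta$ to $\sum_ia_i^*\zeta a_i$, is a contraction. A fixed vector $\zeta$ of $\Theta$ satisfies $V_1\zeta=V_2\zeta$. Since the $a_i$ are normal and generate $A$, such a vector is $A$-central, hence zero by Theorem \ref{inter}. Now
$$m_n(\Sigma r)=\sum_{\mathbf i\in I^n}\|E_N(a_{\mathbf i}v_r^*)\|_2^2=\langle\Theta^n(e_N),v_r^*e_Nv_r\rangle,$$
and Step 2 follows from the mean ergodic theorem.

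If $A$ and $B$ were not unitarily conjugate, Theorem \ref{cosets} would cover $\Omega$ by finitely many cosets to which Step 2 applies. Then $\frac1l\sum_{n=1}^lm_n(\Omega)\to0$, contradicting Step 1.\hfill$\blacksquare$

\begin{remark}
The same argument proves the main theorem of \cite{Io11a}, in which compactness is replaced by the relative property (T) of $A\subset M$. Take $a_i=2^{-i/2}w_i$, where $w_1,w_2,\dots$ are unitaries generating $A$. The unital, trace preserving, completely positive maps $\Phi_t(bv_s)=\tau(\alpha_t(v_s)v_s^*)\,bv_s$ then converge to the identity uniformly on $\mathcal U(A)$. The left side of \eqref{uniform} is at most $2\sup_{a\in\mathcal U(A)}\|\Phi_t(a)-a\|_2$, so it again tends to $0$. The rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{CFW81}
\bibitem[BIP18]{BIP18} R. Boutonnet, A. Ioana, J. Peterson: {\it Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 54} (2021), 445--482.
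\bibitem[CFW81]{CFW81} A. Connes, J. Feldman, B. Weiss: {\it An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems {\bf 1} (1981), 431--450.
\bibitem[CP10]{CP10} I. Chifan, J. Peterson: {\it Some unique group-measure space decomposition results}, Duke Math. J. {\bf 162} (2013), 1923--1966.
\bibitem[Di22]{Di22} C. Ding: {\it First $\ell^2$-Betti numbers and proper proximality}, arXiv:2211.05951.
\bibitem[FM77]{FM77} J. Feldman, C.C. Moore: {\it Ergodic equivalence relations, cohomology, and von Neumann algebras, II}, Trans. Amer. Math. Soc. {\bf 234} (1977), 325--359.
\bibitem[Ga99]{Ga99} D. Gaboriau: {\it Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. {\bf 139} (2000), 41--98.
\bibitem[Ga01]{Ga01} D. Gaboriau: {\it Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 95} (2002), 93--150.
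\bibitem[Ho15]{Ho15} D. Hoff: {\it Von Neumann algebras of equivalence relations with nontrivial one-cohomology}, J. Funct. Anal. {\bf 270} (2016), 1501--1536.
\bibitem[Io11a]{Io11a} A. Ioana: {\it Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. {\bf 22} (2012), 699--732; arXiv:1104.2913.
\bibitem[Io11b]{Io11b} A. Ioana: {\it Compact actions and uniqueness of the group measure space decomposition of II$_1$ factors}, J. Funct. Anal. {\bf 262} (2012), 4525--4533; arXiv:1112.0831.
\bibitem[MvN36]{MvN36} F. Murray, J. von Neumann: {\it On rings of operators}, Ann. of Math. {\bf 37} (1936), 116--229.
\bibitem[OP07]{OP07} N. Ozawa, S. Popa: {\it On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) {\bf 172} (2010), 713--749.
\bibitem[Pe06]{Pe06} J. Peterson: {\it $L^2$-rigidity in von Neumann algebras}, Invent. Math. {\bf 175} (2009), 417--433.
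\bibitem[Pe09]{Pe09} J. Peterson: {\it Examples of group actions which are virtually W$^*$-superrigid}, arXiv:1002.1745.
\bibitem[Po01]{Po01} S. Popa: {\it On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. (2) {\bf 163} (2006), 809--899.
\bibitem[Po03]{Po03} S. Popa: {\it Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. {\bf 165} (2006), 369--408.
\bibitem[Po06]{Po06} S. Popa: {\it On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. {\bf 21} (2008), 981--1000.
\bibitem[PP86]{PP86} M. Pimsner, S. Popa: {\it Entropy and index for subfactors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 19} (1986), 57--106.
\bibitem[PS09]{PS09} J. Peterson, T. Sinclair: {\it On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems {\bf 32} (2012), 249--272.
\bibitem[PT07]{PT07} J. Peterson, A. Thom: {\it Group cocycles and the ring of affiliated operators}, Invent. Math. {\bf 185} (2011), 561--592.
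\bibitem[PV09]{PV09} S. Popa, S. Vaes: {\it Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. {\bf 182} (2010), 371--417.
\bibitem[PV11]{PV11} S. Popa, S. Vaes: {\it Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups}, Acta Math. {\bf 212} (2014), 141--198.
\bibitem[Si55]{Si55} I.M. Singer: {\it Automorphisms of finite factors}, Amer. J. Math. {\bf 77} (1955), 117--133.
\bibitem[Si10]{Si10} T. Sinclair: {\it Strong solidity of group factors from lattices in SO(n,1) and SU(n,1)}, J. Funct. Anal. {\bf 260} (2011), 3209--3221.
\bibitem[Va10]{Va10} S. Vaes: {\it One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor}, Math. Ann. {\bf 355} (2013), 661--696.
\end{thebibliography}

\end{document}
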